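\documentclass{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsthm,amsfonts,mathtools,MnSymbol}
\usepackage[shortlabels]{enumitem}
\setlist{nosep}
\usepackage[hidelinks]{hyperref}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand\K{\mathrm{K}}
\newcommand\kk{\mathrm{k}}
\newcommand\ka{\mathrm{k}^{\mathrm{a}}}
\newcommand\OO{\mathcal{O}}
\newcommand\m{\mathfrak{m}}
\newcommand\G{\mathcal{G}}
\newcommand\MM{\mathbb{M}}
\newcommand\val{\mathrm{v}}
\newcommand\rv{\mathrm{rv}}
\newcommand\RV{\mathrm{RV}}
\newcommand\res{\mathrm{res}}
\newcommand\acl{\mathrm{acl}}
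\newcommand\dcl{\mathrm{dcl}}
\newcommand\Aut{\mathrm{Aut}}
\newcommand\Gal{\mathrm{Gal}}
\newcommand\Lin{\mathrm{Lin}}
\newcommand\Gr{\mathrm{Gr}}
\newcommand\ACVF{\mathrm{ACVF}}
\newcommand\eq[1]{#1^{\mathrm{eq}}}
\newcommand\Ab{\overline{A}}
\newcommand\Linind{\downfree^{\Lin}}
\newcommand\imp{\ensuremath{\Rightarrow}}
\DeclareMathOperator\tp{tp}
\DeclareMathOperator\red{red}
\DeclareMathOperator\loc{loc}

\title{On residual domination and lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cubides Kovacsics, Rideau-Kikuchi and Vicar\'ia proved that, in henselian valued
fields of equicharacteristic zero, residual domination over an imaginary base
amounts to orthogonality to the value group and can be tested in algebraic
extensions. We give a short proof, by showing that each of these conditions says
that certain modules over the valuation ring are finitely generated. The proof
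uses neither descent for stable domination nor density of definable types, and
it works for every value group.
\end{abstract}

\section{Introduction}

In the theory $\ACVF$ of algebraically closed valued fields, an invariant type
is stably dominated exactly when it is orthogonal to the value group \cite{HHM}.
Such types are the points of the spaces of Hrushovski and Loeser \cite{HL}. In
other henselian fields the residue field need not be stable, and one works with
domination by the residue field instead \cite{EHM,EHS,Vic1}. Cubides Kovacsics,
Rideau-Kikuchi and Vicar\'ia \cite{CRV} defined this notion over imaginary
parameters and extended the equivalence to equicharacteristic zero. They assume
that the value group is dense and has their property (D), or is pure, discrete
and of bounded regular rank.

We give a direct proof of their theorem, without these assumptions. An informal
statement follows, in which (c) is the condition that we add. The precise
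statement is Theorem~\ref{main}, which contains \cite[Theorem~7.1]{CRV}, together
with Corollary~\ref{cor acvf}.

\begin{theorem*}
In a non-trivially valued henselian field of equicharacteristic zero, let $p$ be
a type of field elements over an algebraically closed set of imaginaries. The
following are equivalent:
\begin{enumerate}[(a)]
\item $p$ is residually dominated;
\item the type induced by $p$ in $\ACVF$ is residually dominated (or orthogonal
to the value group, or generically stable);
\item for each finite set $D$ of monomials, the module over the valuation ring
spanned by the vectors $(m(a))_{m\in D}$, for $a\models p$, is finitely
generated.
\end{enumerate}
\end{theorem*}

We call the modules in (c) the \emph{hulls} of $p$. If they exist, then the
residues of the vectors $(m(a))_{m\in D}$ in their hulls dominate $p$, by
quantifier elimination. To construct the hulls, we send a polynomial $P$ to the
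\emph{least} valuation of $P(c)$, as $c$ ranges over \emph{all} the realizations
of $p$ that are residually generic. This is an invariant norm, even if $p$ has no
invariant extension, and an invariant norm comes from a lattice. Finally, hulls
pass between a field and its algebraic extensions by Galois theory.

The proof in \cite{CRV} is the only earlier one that we know over imaginary
bases. It uses descent for stable domination \cite{SV}, the density of definable
types and the classification of sets internal to the residue field \cite{RKV},
and an induction on coordinates which rests on the study of germs in
\cite{HR,RKV}. None of this is needed here. Besides textbook material, we quote
only quantifier elimination, the existence of separated bases, and the facts on
linear structures that underlie the definition of residual domination.

Several of our tools have been used before. Stably dominated types in $\ACVF$ are
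described by lattices of polynomials in \cite{HL,Hru14}, see also
\cite{Joh,Hal}, and (c) is a relative of the maximum modulus principle of
\cite{HHM}. Deducing domination from separated bases goes back to
\cite[Chapter~12]{HHM}. When the base is a field, criteria of this kind are due
to Ealy, Haskell and Simon \cite{EHS} and to Mutlu and Wang \cite{MW}, who obtain
the equivalence of (a) and (b) in that case. An imaginary base need not contain
a separated basis, and the hull takes its place.

\section{Preliminaries}

Types and closures are computed with imaginaries, and definable sets are
identified with their codes. We write $\Ab$ for $\acl(A)$. The symbols $\K$,
$\OO$, $\m$, $\kk$ and $\Gamma$ denote the valued field, its valuation ring,
maximal ideal, residue field and value group. The valuation is $\val$, and
$\rv:\K\to\RV=\K^\times/(1+\m)\cup\{0\}$ is the leading term map.

\subsection{Henselian fields}

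An $\RV$-expansion of a valued field adds structure on $\RV$ only, and likewise
for a $\Gamma$-expansion. We say that $\kk$ and $\Gamma$ are \emph{orthogonal} if
definable subsets of $\kk^n\times\Gamma^m$ are finite unions of definable
rectangles.

\begin{fact}[\cite{Bas}, see also {\cite[\S2.2]{RKV}}]\label{qe rv}
Let $N$ be an $\RV$-expansion of a henselian field of equicharacteristic zero,
and let $a,a'$ be field tuples in an elementary extension. If
$\rv(P(a))=\rv(P(a'))$ for all $P\in\K(N)[x]$, then $a\equiv_N a'$. Moreover, a
maximal immediate extension of $N$ is a spherically complete elementary
extension.
\end{fact}

\begin{fact}[\cite{vdD}, {\cite[Corollary~2.33]{Vic2}}]\label{qe gamma}
Consider a $\Gamma$-expansion of a henselian field whose residue field is
algebraically closed of characteristic zero. Then $\kk$ and $\Gamma$ are stably
embedded and orthogonal. Every formula in field variables $x$ is equivalent to
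some $\psi(\val(P_1(x)),\dots,\val(P_m(x)))$, where $P_i\in\mathbb{Z}[x]$ and
$\psi$ is a formula of $\Gamma\cup\{\infty\}$.
\end{fact}

\subsection{Lattices}

By a \emph{lattice} we mean a finitely generated, hence free, $\OO$-submodule
$\Lambda$ of $\K^n$. It is \emph{full} if its rank is $n$. We put
$\red(\Lambda)=\Lambda/\m\Lambda$, and $\overline u$ is the class of
$u\in\Lambda$. For a linear form $P$ on $\K^n$, let
\[w_\Lambda(P)=\min_{u\in\Lambda}\val(P(u))\in\Gamma\cup\{\infty\}.\]
If $\Lambda$ has a basis with entries in a subfield $F$, complete it to a basis
of $F^n$. Using the dual basis, we see that
\begin{equation}\label{dual}
\Lambda=\{u:\val(P(u))\geq w_\Lambda(P)\text{ for all linear forms $P$ over }F\}.
\end{equation}

A \emph{norm} on a $\K$-vector space is a map $w$ to $\Gamma\cup\{\infty\}$ with
$w(\lambda P)=\val(\lambda)+w(P)$ and $w(P+Q)\geq\min\{w(P),w(Q)\}$. Non-zero
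vectors may have norm $\infty$. The following is the separated basis theorem,
applied modulo those vectors.

\begin{fact}[\cite{Bau}, see {\cite[\S1.3]{Joh}}]\label{separated}
Let $w$ be a norm on an $n$-dimensional space over a spherically complete field.
There are a basis $P_1,\dots,P_n$ and $r\leq n$ such that, for all scalars
$\lambda_i$,
\begin{equation}\label{diag}
w\Big(\sum_{i\leq n}\lambda_iP_i\Big)=\min_{i\leq r}\val(\lambda_i).
\end{equation}
\end{fact}

\begin{lemma}\label{compute}
Let $\Lambda$ be a lattice with a basis over a subfield $F$. Let $u\in\Lambda$ be
such that $\overline u$ lies in no hyperplane of $\red(\Lambda)$ defined over the
residue field of $F$. Then, for every linear form $P$ over $F$ and every
$u'\in u+\m\Lambda$,
\[\val(P(u))=w_\Lambda(P)\quad\text{and}\quad\rv(P(u'))=\rv(P(u)).\]
\end{lemma}

\begin{proof}
This is clear if $P(\Lambda)=0$. Otherwise, rescale $P$ so that
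$P(\Lambda)=\OO$. It then induces a non-zero form $\overline P$ on
$\red(\Lambda)$, and $\res(P(u'))=\res(P(u))=\overline P(\overline u)\neq0$.
\end{proof}

Let $\G_0$ denote the geometric sorts of $\ACVF$: the field $\K$, the full
lattices $R$, and the elements of the spaces $\red(R)$. They make sense in any
valued field, and extension of scalars embeds them in the corresponding sorts of
any larger one. The next argument is standard; compare
\cite[Lemma~5.6]{Hru12}.

\begin{lemma}\label{code}
Let $\Lambda$ be a lattice and let $U$ be a subspace of $\red(\Lambda)$. There is
a tuple in $\G_0$, definable from $(\Lambda,U)$, which defines the scalar
extensions of $\Lambda$ and $U$ in every valued field extension.
\end{lemma}

\begin{proof}
If $\Lambda$ has rank $r$, some coordinate projection to $\K^r$ is bijective on
$\K\Lambda$. Then $\Lambda$ is coded by its image and by the matrix of the
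inverse map. So we may assume that $\Lambda$ is full, and that $s=\dim U>0$. The
subspace $U$ is determined by the line $\ell=\bigwedge^sU$ in $\red(R)$, where
$R=\bigwedge^s\Lambda$ is again a full lattice.

The modules $R_i=R\cap(\K^i\times0)$ are direct summands of $R$, so their
reductions form a flag. Let $i$ be least with $\ell\subseteq\red(R_i)$. The
$i$-th coordinate maps $R_i$ onto some $t\OO$. The line
$t^{-1}\ell\subseteq\red(t^{-1}R)$ does not depend on the choice of $t$, and it
has exactly one vector whose $i$-th coordinate is $1\in\kk$. This vector codes
$U$ over $\Lambda$. Each step commutes with extension of scalars.
\end{proof}

\subsection{The linear structure}

The generalized geometric sorts $\G$ of \cite{RKV} contain $\G_0$. They include a
family $\Gr$ of definable $\OO$-modules, among which are all the full lattices.
For a set of parameters $A$, let $\Lin_A$ be the family of finite dimensional
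$\kk$-vector spaces $R/\m R$, for $R\in\Gr(\Ab)$, and put
$\Lin_A(C)=\Lin_A\cap\dcl(AC)$. If $\Lambda$ is any $\Ab$-definable lattice, a
coordinate projection identifies $\red(\Lambda)$ with a sort of $\Lin_A$.

With its tensor products, duals and flags, $\Lin_A$ is a linear structure with
flags \cite[Proposition~3.19]{RKV}. Extending scalars gives such a structure
$\ka\otimes\Lin_A$ over the pure algebraically closed field $\ka$. Once bases are
named it is just that field. So it is stable, and Morley rank is Zariski
dimension.

\begin{fact}[{\cite[Lemma~5.6]{Hru12}}]\label{ei}
A linear structure with flags over a pure algebraically closed field, such as
$\ka\otimes\Lin_A$, eliminates imaginaries.
\end{fact}

\section{Setup}

Let $M$ be an $\RV$-expansion of a non-trivially valued henselian field of
equicharacteristic zero, in which $\kk$ and $\Gamma$ are stably embedded and
orthogonal. Other expansions are discussed in Remark~\ref{expansions}. Let
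$A\subseteq\eq M$, and assume that $M$ is sufficiently saturated and homogeneous
relative to $A$. We work in a monster model $\MM$ in which $M$ and a spherically
complete elementary extension of $M$ are small.

Let $a$ be a tuple in $\K(\MM)$, possibly infinite, and let $x$ be a matching
tuple of variables. The letter $D$ ranges over finite sets of monomials in $x$,
and
\[a^D=(m(a))_{m\in D}\in\K^D.\]
A polynomial $P$ supported on $D$ is viewed as a linear form on $\K^D$, whose
value at $a^D$ is $P(a)$.

Following \cite{CRV}, we consider three Galois extensions of $\MM$.
\begin{itemize}
\item $\MM_0$ is the algebraic closure, as a pure valued field.
\item $\MM_1$ is the maximal unramified extension, with the structure induced by
$\MM$ on $\Gamma$.
\item If $\Gamma$ is discrete with uniformizer $\pi$, then $\MM_{1'}$ is the
valued field $\MM_1(\pi^{1/n}:n>0)$. (The language used for it in \cite{CRV} is a
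definitional expansion.) If $\Gamma$ is dense, then $\MM_{1'}=\MM_1$.
\end{itemize}
The fields $M_\epsilon$ are obtained from $M$ in the same way, and an index
$\epsilon\in\{0,1,1'\}$ refers to the structure $\MM_\epsilon$. Thus
$\tp_0(a/M)$ is the quantifier free valued field type. By henselianity, every
automorphism of $\MM$ extends to $\MM_\epsilon$, and $\Gal(\MM_\epsilon/\MM)$
acts by automorphisms of $\MM_\epsilon$. By Fact~\ref{qe gamma}, saturated
elementary extensions of $\MM_\epsilon$ satisfy our assumptions on $M$, so the
next two sections apply to them too.

\section{Residual domination}

\begin{definition}[{\cite[Definitions~4.2 and~4.4]{CRV}}]
Let $e$ be a tuple in $\Lin_A$ and let $C\supseteq A$ be small. Then
$e\Linind_AC$ means that $e$ is independent from $\Lin_A(\Ab C)$ over
$\Lin_A(\Ab)$ in $\ka\otimes\Lin_A$.

The type $\tp(a/A)$ is \emph{residually dominated} if, with $e=\Lin_A(a)$, we
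have $\tp(C/Ae)\vdash\tp(C/Aa)$ whenever $e\Linind_AC$.
\end{definition}

Since $e\in\dcl(Aa)$, the conclusion can also be written
$\tp(a/Ae)\vdash\tp(a/C)$.

We first describe $\Linind$ geometrically. A finite tuple $e$ in $\Lin_A$ is a
point of a finite dimensional $\kk$-vector space $E$. For $C\supseteq A$, let
$\loc(e/C)$ be the Zariski closure in $E$ of the set of conjugates of $e$ over
$\acl(C)$. It is the smallest $\acl(C)$-definable closed set containing $e$. Its
components are $\acl(C)$-definable, so it is irreducible.

\begin{lemma}\label{locus}
Let $e$ be a tuple in $\Lin_A$ and let $A\subseteq C\subseteq C'$.
\begin{enumerate}
\item We have $e\Linind_AC$ if and only if $\loc(e_0/C)=\loc(e_0/A)$ for all
finite subtuples $e_0$.
\item If $e\Linind_AC$, there is $e'\equiv_{\acl(C)}e$ with $e'\Linind_AC'$.
\end{enumerate}
\end{lemma}

\begin{proof}
By finite character and compactness, we may assume that $e$ is finite.

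1. Dimensions are computed in $\ka\otimes E$. As $\loc(e/A)$ is irreducible, it
is enough to show that the Morley rank of $e$ over $\Lin_A(\Ab C)$ is
$\dim\loc(e/C)$. Let $Y$ be the Zariski closure in $\ka\otimes E$ of the orbit of
$e$ under $\Aut(\MM/\Ab C)$. It is the closure of finitely many conjugates of
$\loc(e/C)$, so $\dim Y=\dim\loc(e/C)$. The elements of $\Aut(\MM/\Ab C)$ extend
to $\ka\otimes\Lin_A$. Hence a $\Lin_A(\Ab C)$-definable set containing $e$
contains its orbit, and has dimension at least $\dim Y$. On the other hand, $Y$
has a code by Fact~\ref{ei}. This code is fixed by $\Gal(\ka/\kk)$ and by
$\Aut(\MM/\Ab C)$, so it lies in $\Lin_A(\Ab C)$.

2. The conjugates of $e$ over $\acl(C)$ are dense in the irreducible set
$\loc(e/A)$. So they are not covered by finitely many proper closed subsets, and
compactness applies.
\end{proof}

The next lemma follows \cite[Lemmas~4.7 and~4.8]{CRV}.

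\begin{lemma}\label{orth}
If $\tp(a/A)$ is residually dominated and $\Lin_A(a)\Linind_AC$, then every
$\gamma\in\eq\Gamma\cap\dcl(Ca)$ belongs to $\acl(C)$.
\end{lemma}

\begin{proof}
Let $e=\Lin_A(a)$, and let $e_0\in E$ be a finite subtuple. By orthogonality, a
definable family of subsets of $E$ indexed by a sort of $\eq\Gamma$ is finite. So
the union of the conjugates of $\loc(e_0/C\gamma)$ over $\Ab C\gamma$ is
$\acl(C)$-definable, and so are its components. Hence
$\loc(e_0/C\gamma)=\loc(e_0/C)$, and therefore $e\Linind_AC\gamma$. By
domination, $\tp(C\gamma/Ae)\vdash\tp(C\gamma/Aa)$, so $\gamma\in\dcl(Ce)$. By
orthogonality again, a definable map from a space $E$ to $\eq\Gamma$ has finite
image. Thus $\gamma\in\acl(C)$.
\end{proof}

\section{Hulls}

\begin{definition}
A \emph{hull} of $u\in\K^n$ over $A$ is an $\Ab$-definable lattice
$\Lambda\ni u$ such that $\overline u$ lies in no proper $\Ab$-definable subspace
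of $\red(\Lambda)$. We say that $\tp(a/A)$ \emph{has hulls} if every $a^D$ has a
hull $\Lambda_D$ over $A$.
\end{definition}

The definition can be tested in any model containing $A$ and $u$, saturated or
not. The smallest $\Ab$-definable subspace containing $\overline u$ is the span
of its conjugates over $\Ab$. So the condition on $\overline u$ says that
$\loc(\overline u/A)$ spans $\red(\Lambda)$. By Nakayama's lemma, it also says
that the conjugates of $u$ over $\Ab$ generate $\Lambda$. Hence $u$ has a hull
exactly when these conjugates span a finitely generated module. The hull is then
the smallest $\Ab$-definable lattice containing $u$; in particular it is unique.

\begin{proposition}\label{hull dom}
Assume that $\tp(a/A)$ has hulls and that they are $A$-definable.
\begin{enumerate}
\item If $N\supseteq A$ is a model and $\Lin_A(a)\Linind_AN$, then
$\overline{a^D}$ lies in no $N$-definable hyperplane of $\red(\Lambda_D)$, and
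$\val(P(a))=w_{\Lambda_D}(P)$ for all $P\in\K(N)[x]$ supported on $D$.
\item The type $\tp(a/A)$ is residually dominated.
\end{enumerate}
\end{proposition}

\begin{proof}
The tuple $e=\Lin_A(a)$ contains each $\overline{a^D}$.

1. The set $\loc(\overline{a^D}/N)=\loc(\overline{a^D}/A)$ spans
$\red(\Lambda_D)$. Now apply Lemma~\ref{compute}.

2. Suppose that $e\Linind_AC$. By Lemma~\ref{locus}.2 and an automorphism over
$\acl(C)$, there is a model $N\supseteq C$ with $e\Linind_AN$. Let
$a'\equiv_{Ae}a$. Then $(a')^D\in a^D+\m\Lambda_D$ for all $D$. By the first part
and Lemma~\ref{compute}, we have $\rv(P(a'))=\rv(P(a))$ for all $P\in\K(N)[x]$.
So $a'\equiv_Na$ by Fact~\ref{qe rv}, and in particular $a'\equiv_Ca$.
\end{proof}

We turn to the construction of hulls. For the norm attached to a complete
quantifier free type, the passage to a spherically complete model in the next
proof is also made in \cite[Lemma~3.2]{CRV}.

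\begin{lemma}\label{norm}
Let $w$ be a norm on the linear forms on $\K(M)^n$ such that
$w(\sigma P)=\sigma w(P)$ for all $\sigma\in\Aut(M/\Ab)$. Then $w=w_\Lambda$ for
an $\Ab$-definable lattice $\Lambda$.
\end{lemma}

\begin{proof}
By invariance, $w(P)$ is the value at $P$ of an $\Ab$-definable function which
depends only on $\tp(P/\Ab)$. Use the same functions to extend $w$ to $\MM$. The
result is an invariant norm, as every finite tuple has a conjugate over $\Ab$ in
$M$.

Let $N\succcurlyeq M$ be small and spherically complete. Then $w$ restricts to a
norm over $N$, and Fact~\ref{separated} gives a basis $(P_i)$ over $N$ such that
\eqref{diag} holds for scalars in $N$. The set
\[U=\Big\{\res(\lambda):\lambda\in\OO(\MM)^r\text{ and }
w\Big(\sum_{i\leq r}\lambda_iP_i\Big)>0\Big\}\]
is a subspace of $\kk^r$, and the condition on $\lambda$ depends only on
$\res(\lambda)$. As a subspace, $U$ is definable. It is $N$-invariant, hence
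$N$-definable, and it has no non-zero point in $N$. So $U=0$, which means that
\eqref{diag} holds for all scalars in $\MM$. Thus $w=w_\Lambda$, where $\Lambda$
is generated by the first $r$ vectors of the basis dual to $(P_i)$. By
\eqref{dual}, the lattice $\Lambda$ is $\Ab$-invariant, hence $\Ab$-definable.
\end{proof}

\begin{proposition}\label{exist}
Let $\Sigma(x)\supseteq\tp(a/\Ab)$ be a consistent partial type over $M$ which is
invariant under $\Aut(M/\Ab)$. If $\val(M(c))=\val(M)$ for all
$c\models\Sigma$, then $\tp(a/A)$ has hulls.
\end{proposition}

\begin{proof}
Fix $D$, and let $P\in\K(M)[x]$ be supported on $D$. For $c\models\Sigma$, the
value $\val(P(c))$ always lies in $M$, so by compactness it takes only finitely
many values. Put
\[w(P)=\min_{c\models\Sigma}\val(P(c)).\]
This is an invariant norm, so $w=w_\Lambda$ for an $\Ab$-definable lattice
$\Lambda$, by Lemma~\ref{norm}. By \eqref{dual}, we have $c^D\in\Lambda$ for all
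$c\models\Sigma$, and hence $a^D\in\Lambda$.

Suppose that $\overline{a^D}$ lies in a proper $\Ab$-definable subspace $U$. Then
so does $\overline{c^D}$, for every $c\models\Sigma$. Choose $P$ over $M$ with
$w_\Lambda(P)=0$ whose reduction vanishes on $U$. Then $\val(P(c))>0$ for all
$c\models\Sigma$, so $w(P)>0$, a contradiction.
\end{proof}

\begin{corollary}\label{have hulls}
The type $\tp(a/A)$ has hulls in each of the following cases:
\begin{enumerate}
\item it is residually dominated;
\item for some $c\equiv_Aa$, the type $\tp_0(c/M)$ is $\Aut(M/\Ab)$-invariant and
$\val(M(c))=\val(M)$.
\end{enumerate}
\end{corollary}

\begin{proof}
In the first case, let $\Sigma(x)$ say that $x\equiv_{\Ab}a$ and
$\Lin_A(x)\Linind_AM$. By Lemma~\ref{locus}, the latter asks that each finite
subtuple of $\Lin_A(x)$ avoid the proper $M$-definable closed subsets of its
locus over $A$. So $\Sigma$ is an invariant partial type, and it is consistent by
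Lemma~\ref{locus}.2. By Lemma~\ref{orth}, Proposition~\ref{exist} applies.

In the second case, apply Proposition~\ref{exist} to $c$, with
$\Sigma=\tp(c/\Ab)\cup\tp_0(c/M)$.
\end{proof}

\section{Between \texorpdfstring{$\MM$}{M} and its algebraic extensions}

From now on, $A$ contains $\G_0(\Ab)$. Fix $\epsilon\in\{0,1,1'\}$. We call a
small set $B\subseteq\eq{\MM}_\epsilon$ \emph{admissible} if it contains
$\G_0(A)$ and is fixed pointwise by all the extensions to $\MM_\epsilon$ of
elements of $\Aut(\MM/A)$. When $\epsilon=0$, we also require $B=\G_0(A)$. Thus
$\G_0(A)$ is always admissible. For $\epsilon\neq0$, so is the canonical copy of
$\G(A)$ that serves as the base in \cite{CRV}.

The first lemma is needed only for $\epsilon=0$. It is a version of the generic
resolutions of \cite{HHM}, with the resolution chosen inside $\MM$.

\begin{lemma}\label{resolve}
Let $s$ be a finite tuple in $B=\G_0(A)$ and let
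$y\in\eq{\MM}_0\setminus\acl_0(B)$. There is a non-trivially valued subfield $F$
of $\K(\MM)$ with $s\in\dcl_0(F)$ and $y\notin\acl_0(F)$.
\end{lemma}

\begin{proof}
Let $q$ be a global $B$-invariant type of $\ACVF$ and let $C\supseteq B$. If
$y\notin\acl_0(C)$ and $b\models q|_{Cy}$, then $y\notin\acl_0(Cb)$: indeed, all
the conjugates of $y$ over $C$ have the same type over $C$ and a realization of
$q$. So it is enough to generate $F$ by successive realizations in $\MM$ of such
types.

Let $R$ be a lattice with a basis $(e_i)$ over $\MM$, and let $z$ be a vector
over $\MM$. The generic type of $z+R$ is the type of $z+\sum_i\lambda_ie_i$,
where the $\lambda_i\in\OO$ have algebraically independent residues over the
base. It depends only on the coset $z+R$, and by saturation it is realized in
$\MM$ over any small set. We now treat each entry of $s$.
\begin{itemize}
\item A field element is added to $F$ as it is.
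\item A full lattice $R\subseteq\K^n$ is generated by $n$ successive realizations
of its generic type.
\item A class $z+\m R$ is definable from $R$ and any of its elements. If $\Gamma$
is discrete, use the generic type of $z+\pi R$. It is $B$-invariant, because the
lattice generated by $(z+\pi R)\times\{1\}$ belongs to $B$. If $\Gamma$ is dense,
choose $t\in\K(\MM)$ with $\val(t)$ positive and infinitesimal over the base, and
then a generic element of $z+tR$. The resulting type does not depend on the
representative $z$ of the class, so it is $B$-invariant.
\end{itemize}
Adding the class $0+\m\OO$ to $s$ ensures that $F$ is non-trivially valued.
\end{proof}

\begin{proposition}\label{transfer}
Let $B$ be admissible and let $u\in\K(\MM)^n$. Then $u$ has a hull $\Lambda$ over
$A$ in $\MM$ if and only if it has a hull over $B$ in $\MM_\epsilon$. In that
case the latter is $\OO_\epsilon\Lambda$, and it is $\G_0(A)$-definable.
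\end{proposition}

\begin{proof}
Let $\Lambda$ be a hull over $A$. By Lemma~\ref{code}, the lattice
$\OO_\epsilon\Lambda$ is $\G_0(A)$-definable. Let $U$ be an
$\acl_\epsilon(B)$-definable subspace of $\ka\otimes\red(\Lambda)$ containing
$\overline u$. Since automorphisms extend, the finitely many conjugates of $U$
over $B$ cover the conjugates of $\overline u$ over $\Ab$. By irreducibility, one
of them contains $\loc(\overline u/A)$, and is therefore the whole space. So $U$
is the whole space, and $\OO_\epsilon\Lambda$ is a hull over $B$.

Conversely, let $\Lambda'$ be a hull over $B$. By uniqueness, it is stable under
$G=\Gal(\MM_\epsilon/\MM)$. The $\OO$-module $\Lambda=\Lambda'\cap\K(\MM)^n$
contains $u$ and has a finite orbit under $\Aut(\MM/A)$.

It suffices to prove that $\Lambda$ is finitely generated. Indeed, it is then an
$\Ab$-definable lattice. By Lemma~\ref{code}, the lattice
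$\OO_\epsilon\Lambda\subseteq\Lambda'$ is $B$-definable, so it equals $\Lambda'$
by minimality. By the same lemma, a proper $\Ab$-definable subspace of
$\red(\Lambda)$ containing $\overline u$ would extend to a proper $B$-definable
subspace of $\red(\Lambda')$. So $\Lambda$ is a hull.

\medskip
\emph{Case 1: $\epsilon\in\{1,1'\}$.} The lattice $\Lambda'$ has a basis over a
finite Galois extension $L$ of $\MM$ of the form $L_1$ or $L_1(\pi^{1/m})$, with
$L_1$ unramified. The valuation ring of $L$ is a finitely generated $\OO$-module:
take lifts of a basis of the residue field extension, multiplied in the second
case by the $\pi^{j/m}$ with $0\leq j<m$. So $\Lambda'\cap L^n$ is finitely
generated over $\OO$. As $\mathbb{Q}\subseteq\OO$, averaging over $\Gal(L/\MM)$
maps it $\OO$-linearly onto $\Lambda$.

\medskip
\emph{Case 2: $\epsilon=0$.} Let $\sigma\in G$ act trivially on $\ka$. It acts
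linearly on $\red(\Lambda')$, and its fixed space $U$ contains $\overline u$. Let
$s$ be a finite tuple in $B$ with $\Lambda'\in\acl_0(s)$. Let $F$ be any
non-trivially valued subfield of $\K(\MM)$ with $s\in\dcl_0(F)$. Its algebraic
closure $F^{\mathrm{a}}$ is a model of $\ACVF$, so $\Lambda'$ has a basis over
$F^{\mathrm{a}}$. As $\sigma$ preserves $F^{\mathrm{a}}$, its matrix on
$\red(\Lambda')$ in that basis has entries in the residue field of
$F^{\mathrm{a}}$. Hence $U\in\acl_0(F)$. By Lemma~\ref{resolve}, it follows that
$U\in\acl_0(B)$, and so $U=\red(\Lambda')$.

Thus $G$ acts on $\red(\Lambda')$ through $\Gal(\ka/\kk)$. By Galois descent for
vector spaces, $\red(\Lambda')$ has a basis of fixed vectors. Lift them to
$\Lambda'$ and average each lift over its finite $G$-orbit. By Nakayama's lemma,
we obtain a basis of $\Lambda'$ over $\MM$, which is then a basis of $\Lambda$.
\end{proof}

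\section{The main equivalence}

Recall that a global invariant type $q$ is \emph{orthogonal to $\Gamma$} if
$\eq\Gamma\cap\dcl(Nc)\subseteq\eq N$ whenever $N$ is a model containing its base
and $c\models q|_N$. It is \emph{generically stable} if every formula of $q$
holds for all but finitely many terms of any Morley sequence of $q$ over its
base.

\begin{theorem}\label{main}
Assume that $A$ contains $\G_0(\Ab)$. Let $\epsilon\in\{0,1,1'\}$ and let $B$ be
admissible. The following are equivalent:
\begin{enumerate}[(i)]
\item $\tp(a/A)$ is residually dominated;
\item there is $c\equiv_Aa$ such that $\tp_0(c/M)$ is $\Aut(M/\Ab)$-invariant and
$\val(M(c))=\val(M)$;
\item $\tp_\epsilon(a/B)$ is residually dominated;
\item $\tp(a/A)$ has hulls.
\end{enumerate}
If they hold and $\eta\in\{0,1,1'\}$, then $\tp_\eta(a/\G_0(A))$ has a unique
global non-forking extension. This extension is $\G_0(A)$-definable, orthogonal
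to $\Gamma$, generically stable and consistent with $\tp(a/A)$.
\end{theorem}

Taking $A\supseteq\G(\Ab)$, $\epsilon\in\{1,1'\}$ and $B=\G(A)$ gives
\cite[Theorem~7.1]{CRV}.

\begin{proof}
Each of (i) and (ii) implies (iv), by Corollary~\ref{have hulls}. Assume (iv).
The hulls are $A$-definable by Lemma~\ref{code}, so (i) holds by
Proposition~\ref{hull dom}.2. By Lemma~\ref{locus}.2, there is $c\equiv_{\Ab}a$
with $\Lin_A(c)\Linind_AM$. By Proposition~\ref{hull dom}.1, we have
$\val(P(c))=w_{\Lambda_D}(P)$ for all $P$ over $M$ supported on $D$, so $c$
witnesses (ii).

By Proposition~\ref{transfer}, condition (iv) holds if and only if
$\tp_\epsilon(a/B)$ has hulls, and these are then $B$-definable. This is
equivalent to (iii), by Corollary~\ref{have hulls} and
Proposition~\ref{hull dom} applied in the theory of $\MM_\epsilon$.

\medskip
Now assume (i)--(iv) and put $A_0=\G_0(A)$. We work in a monster model extending
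$\MM_\eta$, and keep the name $\Lambda_D$ for the scalar extensions of the hulls.
By the above, they are the hulls of $\tp_\eta(a/A_0)$, they are $A_0$-definable,
and this type is residually dominated. Consider the conditions
\begin{equation}\label{generic}
\val(P(x))=w_{\Lambda_D}(P)\qquad\text{for all $D$ and all $P$ supported on $D$}.
\end{equation}
Over a model $N\supseteq A_0$, they are satisfied by any realization $b$ of
$\tp_\eta(a/A_0)$ with $\Lin_{A_0}(b)\Linind_{A_0}N$
(Proposition~\ref{hull dom}.1), and such a $b$ exists. By Fact~\ref{qe gamma},
they therefore generate a complete $A_0$-definable type $q$ extending
$\tp_\eta(a/A_0)$. Being invariant, $q$ does not fork over $A_0$. It is
orthogonal to $\Gamma$ by Lemma~\ref{orth}.

\medskip
\emph{Consistency.} Let $c$ be as in the first paragraph. In a basis over $M$,
the coordinates of $\overline{c^D}$ are linearly independent over $\kk(M)$. The
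extension $\kk(\MM)/\kk(M)$ is regular, so they remain independent over
$\kk(M)^{\mathrm{a}}$. By Lemma~\ref{compute}, the tuple $c$ realizes
$q|_{M_\eta}$ as well as $\tp(a/A)$.

\medskip
\emph{Generic stability.} Let $(b_i)$ be a Morley sequence of $q$ over $A_0$, and
let $r$ be the rank of $\Lambda_D$. Each $\overline{b_i^D}$ avoids the proper
subspaces spanned by earlier terms, so any $r$ terms form a basis. A hyperplane
thus contains only finitely many terms. Hence each condition in \eqref{generic}
fails for only finitely many $b_i$.

\medskip
\emph{Uniqueness.} Let $q'$ be a global non-forking extension of
$\tp_\eta(a/A_0)$. Let $U$ be the smallest subspace of $\red(\Lambda_D)$ such
that $q'\vdash\overline{x^D}\in U$. Suppose that $U\notin\acl_\eta(A_0)$, and
take an $A_0$-indiscernible sequence $U=U_0,U_1,\dots$ of distinct subspaces. The
dimension of an intersection of $m$ of them depends only on $m$, and is
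eventually constant. So, for some $m$, any $m$ of them intersect in
$W=\bigcap_iU_i$, which is a proper subspace of $U$. The pairs $(U_i,W)$ are
conjugate over $A_0$ and the sets $U_i\setminus W$ are $m$-inconsistent. Thus the
formula $\overline{x^D}\in U\setminus W$ divides over $A_0$. But it belongs to
$q'$, by minimality of $U$, a contradiction.

Hence $U\in\acl_\eta(A_0)$, and $U=\red(\Lambda_D)$ because $\Lambda_D$ is a
hull. By Lemma~\ref{compute}, the type $q'$ contains \eqref{generic}, so $q'=q$.
\end{proof}

\begin{corollary}\label{cor acvf}
Let $A_0=\G_0(A)$. The conditions of Theorem~\ref{main} hold if and only if
$\tp_0(a/A_0)$ has a global $\acl_0(A_0)$-invariant extension which is orthogonal
to $\Gamma$, if and only if it has one which is generically stable.
\end{corollary}

\begin{proof}
The theorem provides an extension with both properties. A generically stable type
of $\ACVF$ is orthogonal to $\Gamma$: the image of a Morley sequence under a
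definable map to $\Gamma$ cannot be strictly monotone, so it is constant (see
\cite[Proposition~2.9.1]{HL}). Finally, if there is an invariant extension
orthogonal to $\Gamma$, then $\tp_0(a/A_0)$ has hulls, by
Corollary~\ref{have hulls}.2 applied in $\ACVF$. By Proposition~\ref{transfer},
so does $\tp(a/A)$.
\end{proof}

\begin{remark}\label{expansions}
The setup of \cite[\S3]{CRV} allows any expansion of $M$ which has a spherically
complete elementary extension and in which $\kk$ and $\Gamma$ are stably embedded
and orthogonal. The proof there also applies quantifier elimination for
$\RV$-expansions to $M$ \cite[Corollary~6.7]{CRV}, which is why we have made that
hypothesis explicit. Our proof works unchanged for these more general expansions,
except for the implication (iv)\imp(i).

That implication can indeed fail. Take the Hahn field over a differentially
closed field, with value group $\mathbb{Q}$ and the derivation $\partial$ acting
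on coefficients. Its theory has the properties just listed (\cite{Sca}, see
\cite[Remark~8.1]{CRV}). Let $A$ be a model, and choose $a_0,b,t\in\OO$ with
$\partial a_0=\partial t=0$ and $\partial b=1$, such that $\res(a_0)$ is
transcendental over $\kk(A)$ and $\Gamma(A)<\val(t)<\infty$. Then the type of
$a=a_0+tb$ has the hulls $\OO^D$, so (ii), (iii) and (iv) hold. But
$\val(\partial a)=\val(t)\notin\Ab$, so (i) fails by Lemma~\ref{orth}.
\end{remark}

\end{document}
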